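\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the optimality of $D_4$]
{A Short Proof of the Optimality of the $D_4$ Lattice Quantizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that the least normalized second
moment of a four-dimensional lattice is $13/(120\sqrt2)$, attained only
by lattices similar to $D_4$. We cut an optimal lattice into layers
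orthogonal to a shortest dual vector. Optimality of the spacing then
expresses its second moment exactly through that of a single layer.
The resulting three-dimensional inequality follows from the work of
Barnes and Sloane and an elementary estimate near the face-centered
cubic lattice. The proof uses no classification of four-dimensional
Voronoi cells, and every calculation in it can be done by hand.
\end{abstract}
\maketitle

\section{Introduction}

A lattice quantizer rounds each point of Euclidean space to a closest
point of a fixed lattice. When the input is spread uniformly, the mean
squared rounding error is the second moment of the Voronoi cell.
One seeks the lattices of given density for which this error is least.

Let $L\subset\R^d$ be a full-rank lattice, let $V(L)$ be the set of
points having $0$ as a closest lattice point, and let $v$ be the volume
of $V(L)$. The quantity to be minimized is the normalized second moment
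\[
 G(L)=\frac1{d\,v^{1+2/d}}\int_{V(L)}\|x\|^2\,dx ,
\]
which takes the same value on similar lattices.

\subsection{The optimum in dimension four}

Let $D_4$ be the lattice of vectors in $\Z^4$ with even coordinate sum.

\begin{theoremA}[Liu \cite{Liu26}]
If $L$ is a full-rank lattice in $\R^4$, then
\[
 G(L)\ge\frac{13}{120\sqrt2},
\]
and the lattices attaining this value are exactly those similar to $D_4$.
\end{theoremA}

Gersho suggested $D_4$ as the best structure in dimension four
\cite{Ger79}, and Conway and Sloane found that
$G(D_4)=13/(120\sqrt2)$ \cite{CS82}. Barnes and Sloane settled the
lattice problem in dimension three, where the answer is the
body-centered cubic lattice \cite{BS83}. Local optimality of $D_4$ is due
to Vel\'asquez Soto and to Zimmermann; see \cite{Zim17} and the account in
\cite{Liu26}. Liu obtained Theorem~A from Voronoi's classification of
four-dimensional secondary cones. His proof computes the moment on each
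of the three cones and then verifies six computer-found certificates,
each a comparison of $2002$ coefficients of a quintic in ten variables.
The same paper contains a separate bound in terms of the number of
facets, which we do not discuss.

\subsection{Reduction to dimension three}

Write $M$ for the mean squared distance to a lattice. Suppose that $L$
minimizes $G$ in dimension four. Let $g$ be a shortest nonzero vector of
the dual lattice, and put $\Lambda=L\cap g^\perp$ and $s=\|g\|^{-2}$.
Then $L$ is a stack of translates of $\Lambda$ with spacing $\sqrt s$.
Because $g$ is shortest, this spacing is at least the covering radius of
$\Lambda$ (Lemma~\ref{lem:spacing}), so only adjacent layers compete for
a point. Varying the spacing gives the identity
\[
 \tfrac54M(L)=M(\Lambda)+\tfrac16s
\]
(Proposition~\ref{prop:identity}). The way in which successive layers are
shifted, and with it all four-dimensional geometry, has dropped out.

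The theorem of Barnes and Sloane does not quite finish the argument,
since the layers of $D_4$ are face-centered cubic and hence not optimal.
It leaves open only a neighborhood of the face-centered cubic lattice.
There a symmetrization reduces the question to one polynomial inequality
in one variable (Proposition~\ref{prop:three}).

Several ingredients are familiar. Stationarity in the spacing is one
component of the isotropy condition of Zamir and Feder \cite{ZF96}, and
Allen and Agrell studied the second moment of a stack of layers as a
function of its spacing \cite{AA21}. Projecting along a shortest vector is
the classical method of Hermite and of Korkine and Zolotareff \cite{KZ73}.
Lemma~\ref{lem:spacing} combines that method with Foster's identity
\cite{Fos49} and two standard randomized roundings, one of which is the
planar case of that of Goemans and Williamson \cite{GW95}.

Besides the value of $G(D_4)$, we quote Mahler's compactness theorem and
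the three-dimensional results stated in Section~\ref{sec:selling}.
Nothing from \cite{Liu26} is used.

\subsection{Notation}

For a full-rank lattice $L\subset\R^d$, we write $L^*$ for its dual,
$D(L)$ for the determinant of a Gram matrix, and $M(L)$ for the average
of $\dist(x,L)^2$ over $\R^d/L$. Thus
\[
 G(L)=\frac{M(L)}{d\,D(L)^{1/d}}.
\]
If $Q$ is a Gram matrix of $L$, then
$M(L)=\int_{[0,1]^d}\min_{z\in\Z^d}(x-z)^TQ(x-z)\,dx$. This is an average
of minima of linear functions of $Q$. It is therefore concave, and hence
continuous, on the open cone of positive-definite matrices.

\section{The four-dimensional optimum}

We first estimate the spacing of the layers and derive the moment
identity. We then prove the inequality needed for a single layer and
deduce Theorem~A.

\subsection{The moment formula in dimension three}\label{sec:selling}

By Selling's reduction, every lattice $\Lambda\subset\R^3$ of rank three
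has an \emph{obtuse superbase} \cite[Theorem~8]{CS92}: generators
$b_0,b_1,b_2,b_3$ with sum zero such that
\[
 p_{ij}=-b_i\cdot b_j\ge0\qquad(i\ne j).
\]
Fix such a superbase. Since $\|b_i\|^2=\sum_{j\ne i}p_{ij}$, we have
\begin{equation}\label{eq:selling}
 \Bigl\|\sum_i\xi_ib_i\Bigr\|^2=\sum_{i<j}p_{ij}(\xi_i-\xi_j)^2 .
\end{equation}
Regard the $p_{ij}$ as weights on the edges of the complete graph $K_4$.
Let $T$ be the total weight and $C$ the weight of a heaviest cut,
\[
 T=\sum_{i<j}p_{ij},\qquad
 C=\max_{S\subset\{0,1,2,3\}}\ \sum_{i\in S,\ j\notin S}p_{ij},
\]
and put
\[
 t=\frac{4T-C}{12},\qquad D=D(\Lambda),\qquad \delta=(D/4)^{1/3}.
\]
For a set $H$ of edges, let $p_H$ be the product of their weights.
By the matrix-tree theorem, $D$ is the sum of $p_H$ over the sixteen
spanning trees.

\begin{theorem}[Barnes and Sloane \cite{BS83}]\label{thm:BS}
Let $W$ be the sum of $p_H$ over the fifteen sets of four edges, with
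the three $4$-cycles counted twice. Then
\[
 12M(\Lambda)=T+\frac WD,\qquad\text{and}\qquad
 G(\Lambda)\ge\frac{19}{192\cdot2^{1/3}} .
\]
\end{theorem}

We use the second assertion in the form
\begin{equation}\label{eq:BS}
 32M(\Lambda)\ge\tfrac{19}2\,2^{1/3}\,\delta>11.96\,\delta .
\end{equation}

\subsection{The spacing of the layers}\label{sec:layers}

Let $L\subset\R^4$ be a full-rank lattice, let $g$ be a shortest nonzero
vector of $L^*$, and put $s=\|g\|^{-2}$. After a rotation,
$g=(0,0,0,1/\sqrt s)$. Since $g$ is primitive, there are a lattice
$\Lambda\subset\R^3$ and a vector $w\in\R^3$ such that $L=L_s$, where
\[
 L_r=\bigcup_{n\in\Z}\,(\Lambda+nw)\times\{n\sqrt r\}\qquad(r>0).
\]
We use the notation of Section~\ref{sec:selling} for $\Lambda$, so that
$D(L_r)=Dr$. Write $w=\sum_i\theta_ib_i$ with $\theta_0=0$, and let
$d_{ij}\in[0,\frac12]$ be the distance from $\theta_i-\theta_j$ to $\Z$.
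Finally, put $f(y)=\dist(y,\Lambda)^2$ for $y\in\R^3$.

\begin{lemma}\label{lem:spacing}
We have
\begin{equation}\label{eq:spacing}
 s\ \ge\ \frac13\sum_{i<j}p_{ij}(1-d_{ij}^2)\ \ge\ t\ \ge\ \frac T4
 \ \ge\ \max f .
\end{equation}
\end{lemma}

\begin{proof}
Define nonzero vectors $g_{ij}\in\Lambda^*$ by
$g_{ij}\cdot\sum_l\xi_lb_l=\xi_i-\xi_j$. Then \eqref{eq:selling} reads
$\|y\|^2=\sum_{i<j}p_{ij}(g_{ij}\cdot y)^2$. Summing over an orthonormal
basis gives Foster's identity
\[
 \sum_{i<j}p_{ij}\|g_{ij}\|^2=3 .
\]
For every integer $n$, the vector
$\bigl(g_{ij},(n-\theta_i+\theta_j)/\sqrt s\bigr)$ lies in $L^*$, so its
squared length is at least $1/s$. Taking $n$ closest to
$\theta_i-\theta_j$ gives $s\|g_{ij}\|^2\ge1-d_{ij}^2$. Multiply by
$p_{ij}$ and sum to obtain the first inequality.

A uniformly random half of the circle $\R/\Z$ contains exactly one of
$\theta_i,\theta_j$ with probability $2d_{ij}$. It defines a cut of $K_4$
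of expected weight $2\sum p_{ij}d_{ij}$, and this is at most $C$.
As $d_{ij}^2\le d_{ij}/2$, we get $\sum p_{ij}d_{ij}^2\le C/4$, which is
the second inequality. The third follows from $C\le T$.

For the last, let $y=\sum\xi_ib_i$, take $U$ uniform on $[0,1)$, and put
$n_i=\lfloor\xi_i+U\rfloor$. The integer $n_i-n_j$ has mean $\xi_i-\xi_j$
and differs from it by less than one. It therefore takes at most two
values, which are consecutive, and its variance is at most $1/4$.
By \eqref{eq:selling}, $f(y)\le\E\|y-\sum n_ib_i\|^2\le T/4$.
\end{proof}

\subsection{The moment identity at a minimizer}

\begin{proposition}\label{prop:identity}
The function $G$ attains its minimum on full-rank lattices in $\R^4$.
If $L$ is any minimizer, then, in the notation of
Section~\ref{sec:layers},
\begin{equation}\label{eq:identity}
 \tfrac54M(L)=M(\Lambda)+\tfrac16s .
\end{equation}
\end{proposition}

\begin{proof}
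Put $m(r)=M(L_r)$. The set $F\times[0,\sqrt r]$ is a fundamental domain
for $L_r$ whenever $F$ is one for $\Lambda$. Writing its points as
$(y,\tau\sqrt r)$ gives
\begin{equation}\label{eq:m}
 m(r)=\E_y\int_0^1\min_{n\in\Z}
       \bigl\{f(y-nw)+r(\tau-n)^2\bigr\}\,d\tau ,
\end{equation}
where $y$ is uniform on $\R^3/\Lambda$. In particular, $m$ is concave.

Dropping $f$ from \eqref{eq:m} shows that every lattice satisfies
$M(L)\ge s/12=1/(12\|g\|^2)$. Along a minimizing sequence of covolume one,
the dual lattices thus have covolume one and shortest vectors bounded
away from zero. By Mahler's theorem \cite{Mah46}, suitable bases of a
subsequence of these duals converge to a basis of a lattice.
Since $M$ is continuous, a minimizer exists.

Now let $r\ge s$, so that $0\le f\le r$ by Lemma~\ref{lem:spacing}.
Put $a=f(y)$ and $b=f(y-w)$. For $n\le-1$, the term in \eqref{eq:m} is at
least $r+r\tau^2\ge a+r\tau^2$, which is the term $n=0$. In the same way,
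the terms $n\ge2$ are at least the term $n=1$. The minimum of the two
remaining terms is their mean less half their absolute difference.
Because $|a-b|\le r$, the inner integral equals
\[
 \frac{a+b}2+\frac r3-\frac12\int_0^1|a-b+r(2\tau-1)|\,d\tau
 =\frac{a+b}2+\frac r{12}-\frac{(a-b)^2}{4r}.
\]
Both $a$ and $b$ have mean $M(\Lambda)$. Hence
\begin{equation}\label{eq:layers}
 m(r)=M(\Lambda)+\frac r{12}-\frac\kappa r\qquad(r\ge s),
\end{equation}
where $\kappa=\frac14\E_y(a-b)^2$ does not depend on $r$.

If $L$ is a minimizer, then $m(r)\ge m(s)(r/s)^{1/4}$ for all $r>0$.
The one-sided derivatives of $m$ therefore satisfy
$m'_-(s)\le m(s)/(4s)\le m'_+(s)$. Concavity gives $m'_+(s)\le m'_-(s)$,
so $s\,m'_+(s)=m(s)/4$. By \eqref{eq:layers},
\[
 \tfrac54m(s)=m(s)+s\,m'_+(s)=M(\Lambda)+\tfrac16s,
\]
since the two terms containing $\kappa$ cancel.
\end{proof}

\subsection{An inequality for one layer}

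\begin{proposition}\label{prop:three}
For every lattice $\Lambda\subset\R^3$ of rank three and every obtuse
superbase,
\begin{equation}\label{eq:three}
 32M(\Lambda)+t\ge13\delta .
\end{equation}
In case of equality, the superbase can be numbered so that
$p_{01}=p_{12}=p_{23}=p_{03}$ and $p_{02}=p_{13}=0$.
\end{proposition}

We separate the two elementary estimates that enter the proof.

\begin{lemma}\label{lem:symmetric}
Let $x_1,\dots,x_4\ge0$ have sum $4$, and let $\sigma_3,\sigma_4$ be their
third and fourth elementary symmetric functions. Then $\sigma_3\le4$, with
equality only if all $x_i=1$, and $2(1-\sigma_4)\le\frac32(4-\sigma_3)$.
\end{lemma}

\begin{proof}
Put $A=x_1+x_2$ and $B=x_3+x_4$. Then
$\sigma_3=Bx_1x_2+Ax_3x_4\le AB\le4$, and equality forces $A=B=2$,
$x_1=x_2$, and $x_3=x_4$. The other claim is $3\sigma_3-4\sigma_4\le8$.
For fixed $A,B$, its left side is affine in each of $x_1x_2\in[0,A^2/4]$
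and $x_3x_4\in[0,B^2/4]$. The values at the four corners are $0$,
$\frac34A^2B$, $\frac34AB^2$, and $3AB-\frac14(AB)^2$. The middle two are
at most $64/9$, and the last is at most $8$ because $AB\le4$.
\end{proof}

\begin{lemma}\label{lem:one}
For $1\le q\le2$, put $k=(1+3q)/2$ and $\omega=\frac12(2-1/q)^2$. Then
\[
 k-\omega\le\tfrac32q^{2/3}\qquad\text{and}\qquad
 \phi(q):=17+18q+8\omega-39q^{2/3}\ge0,
\]
and $\phi$ vanishes only at $q=1$.
\end{lemma}

\begin{proof}
The function $k-\omega$ is convex, with second derivative $(4q-3)/q^4$,
while $q^{2/3}$ is concave. It is therefore enough to check the first
inequality at the endpoints. It is an equality at $q=1$, and at $q=2$ it
says that $(19/12)^3\le4$, which is true.
For the second, put $q=(1+z)^3$ with $z\ge0$. Then
\begin{align*}
 q^2\phi(q)&=18(1+z)^9-39(1+z)^8+33(1+z)^6-16(1+z)^3+4\\
 &=z^2\bigl(3-28z+33z^2+282z^3+453z^4+336z^5+123z^6+18z^7\bigr).
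\end{align*}
The last factor is positive, since $1+25z^2\ge10z$ and
$1+1+216z^3\ge18z$ by the arithmetic--geometric mean inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
If $t\ge1.04\,\delta$, then \eqref{eq:BS} gives \eqref{eq:three} with
strict inequality. We may thus assume that
\begin{equation}\label{eq:near}
 t<1.04\,\delta .
\end{equation}

\smallskip\noindent\emph{The heaviest cut.}
Suppose that a heaviest cut isolates one vertex, say $0$. Let $Q$ be the
Gram matrix of $b_1,b_2,b_3$, and let $P$ be the $3\times3$ matrix with
diagonal entries $\frac34$ and all other entries $\frac14$. Then
\[
 3t=\tfrac34(p_{01}+p_{02}+p_{03})+p_{12}+p_{13}+p_{23}
   =\operatorname{tr}(PQ).
\]
The matrix $P$ is positive definite with determinant $5/16$. The
arithmetic--geometric mean inequality for the eigenvalues of $PQ$ gives
$t^3\ge\frac5{16}D=\frac54\delta^3$, contrary to \eqref{eq:near}.

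We can therefore number the superbase so that a heaviest cut separates
$\{0,2\}$ from $\{1,3\}$, and scale $\Lambda$ so that $C=4$. Put
\[
 (x_1,x_2,x_3,x_4,u,v)=(p_{01},p_{12},p_{23},p_{03},p_{02},p_{13}),
 \qquad q=1+\frac{u+v}2 .
\]
Then $x_1+\dots+x_4=4$, $T=2+2q$, and $3t=1+2q$. The other two cuts with
four edges have weights $u+v+x_1+x_3$ and $u+v+x_2+x_4$. Each is at most
$4$, so $u+v\le2$ and $1\le q\le2$. Let $k$ and $\omega$ be as in
Lemma~\ref{lem:one}.

\smallskip\noindent\emph{Symmetrization.}
Put $\alpha=(x_1+x_2)(x_3+x_4)$ and $\beta=(x_2+x_3)(x_4+x_1)$, both of
which are at most $4$. Sorting the edge sets according to which of $02$
and $13$ they contain gives
\[
 D=\sigma_3+u\alpha+v\beta+4uv,\qquad
 W=2\sigma_4+(u+v)\sigma_3+uv(\alpha+\beta).
\]
If each $x_i$ is replaced by $1$, and both $u$ and $v$ by $q-1$, these
become $\bar D=4q^2$ and $\bar W=2(2q-1)^2=\omega\bar D$. The differences
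are
\begin{align*}
 \bar D-D&=(4-\sigma_3)+u(4-\alpha)+v(4-\beta)+(u-v)^2,\\
 \bar W-W&=2(1-\sigma_4)+(u+v)(4-\sigma_3)
           +uv(4-\alpha)+uv(4-\beta)+2(u-v)^2 .
\end{align*}
All four terms in the first line are nonnegative. By
Lemma~\ref{lem:symmetric}, the first two terms of the second line sum to
at most $(2q-\frac12)(4-\sigma_3)$, and $2q-\frac12\le k$ because $q\le2$.
Also $u,v\le2\le k$. Comparing term by term, we obtain
\begin{equation}\label{eq:compare}
 D\le\bar D,\qquad \bar W-W\le k(\bar D-D).
\end{equation}

\smallskip\noindent\emph{Reduction to one variable.}
Put $\bar\delta=q^{2/3}$ and $\rho=\bar\delta/\delta$, so that
$\bar D/D=\rho^3$. Since $\bar\delta\le(q+q+1)/3=t$, the inequalities
\eqref{eq:near} and \eqref{eq:compare} give $1\le\rho<1.04$.
By \eqref{eq:compare} and Lemma~\ref{lem:one},
\[
 \frac WD\ge\omega-(k-\omega)(\rho^3-1)
 \ge\omega-\tfrac32\bar\delta(\rho^3-1)
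 =\omega-\tfrac32(\bar\delta-\delta)(\rho+\rho^2+\rho^3).
\]
The moment formula of Theorem~\ref{thm:BS} now yields
\begin{align*}
 3\bigl(32M(\Lambda)+t-13\delta\bigr)
 &=17+18q+\frac{8W}D-39\delta\\
 &\ge\phi(q)+(\bar\delta-\delta)\bigl(39-12(\rho+\rho^2+\rho^3)\bigr).
\end{align*}
The last factor is positive, because
$1.04+1.04^2+1.04^3=3.246464<39/12$. Together with $\phi(q)\ge0$, this
proves \eqref{eq:three}. Equality requires $q=1$ and $D=\bar D$.
Then $u=v=0$ and $\sigma_3=4$, so all $x_i=1$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~A]
Let $L$ be a minimizer of $G$, and use the notation of
Section~\ref{sec:layers}. We apply, in order,
Proposition~\ref{prop:identity}, the bound $s\ge t$ of
Lemma~\ref{lem:spacing}, Proposition~\ref{prop:three}, and the
arithmetic--geometric mean inequality:
\begin{equation}\label{eq:chain}
 \begin{split}
 120M(L)&=96M(\Lambda)+16s
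   \ \ge\ 3\bigl(32M(\Lambda)+t\bigr)+13s\\
  &\ge13(3\delta+s)\ \ge\ 52(\delta^3s)^{1/4}.
 \end{split}
\end{equation}
Since $D(L)=Ds=4\delta^3s$, it follows that
\[
 G(L)=\frac{M(L)}{4\sqrt2\,(\delta^3s)^{1/4}}\ge\frac{13}{120\sqrt2}.
\]
The right side is $G(D_4)$ \cite{CS82}, so it is the minimum of $G$.

It remains to identify the minimizers. For each of them, equality holds
throughout \eqref{eq:chain}. Thus $s=t$, and by
Proposition~\ref{prop:three} we may renumber and scale so that
\[
 p_{01}=p_{12}=p_{23}=p_{03}=1,\qquad p_{02}=p_{13}=0 .
\]
Then $T=C=4$ and $s=t=1$. The first inequality in \eqref{eq:spacing}
forces $d_{01}=d_{12}=d_{23}=d_{03}=\frac12$, and hence
$w\equiv\frac12(b_1+b_3)$ modulo $\Lambda$. The $p_{ij}$ determine the
superbase up to an orthogonal map of $\R^3$, so we may take
\[
 b_0=-e_1-e_3,\qquad b_1=e_1+e_2,\qquad
 b_2=-e_1+e_3,\qquad b_3=e_1-e_2,\qquad w=e_1 .
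\]
The lattice $L$ is then generated by $e_1+e_2$, $e_1-e_2$, $e_3-e_1$, and
$e_1+e_4$. These vectors lie in $D_4$ and have determinant $\pm2$, so
$L=D_4$.
\end{proof}

\begingroup
\raggedright
\endgroup

\end{document}
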